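\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\pib}{\overline{\pi}}
\newcommand{\gammab}{\overline{\gamma}}
\newcommand{\mub}{\overline{\mu}}
\newcommand{\fq}{{\BF_q}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\res}{Res}

\begin{document}

\title[A parity criterion for principal polarizations]
      {A parity criterion for principal polarizations\\
       of abelian surfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Howe, Maisner, Nart, and Ritzenthaler determined the isogeny classes of
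abelian surfaces over $\fq$ that have no principally polarized member.
We give a short proof of their theorem that handles all $p$-ranks at once.
It rests on a criterion that involves only the degree of a polarization and
the set of primes modulo which the Weil polynomial has no root.
\end{abstract}

\maketitle

\section{Introduction}

Call an isogeny class of abelian varieties over a field
\emph{principally polarizable} when one of its members has a polarization of
degree~$1$ over that field. Over an algebraically closed field one reaches such
a member from any polarized variety by repeatedly dividing out isotropic
subgroups of prime order. Over a finite field the process can stall, because
the subgroups it calls for need not be rational. For surfaces, the classes in
which the failure is unavoidable are known. The purpose of this paper is to
give a simpler proof of their classification.

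Let $q$ be a power of a prime $p$, and let $\calA$ be an isogeny class of
abelian surfaces over~$\fq$. By Tate's theorem~\cite{TateEnd}, the class is
determined by its \emph{Weil polynomial}
$$f = x^4+ax^3+bx^2+aqx+q^2,$$
the characteristic polynomial of Frobenius on any of its members.

\begin{theorem}[{\cite[Thm.~1]{HMNR}}]
\label{T:Main}
The class $\calA$ fails to be principally polarizable if and only if all of the
following hold{\/\rm:}
\begin{itemize}
\item[{\rm (a)}] $b=a^2-q${\rm;}
\item[{\rm (b)}] $b$ is negative{\/\rm;}
\item[{\rm (c)}] every prime factor $\ell$ of $b$ satisfies
                 $\ell\equiv1\bmod 3$.
\end{itemize}
\end{theorem}

The existing proof is spread over several papers, and it divides the simple
classes according to their $p$-rank. Howe~\cite[Thm.~1.3]{TAMS} settled the
ordinary case by developing a theory of polarizations for Deligne modules.
Maisner and Nart~\cite[Thm.~4.3]{MN} settled the case of $p$-rank~$1$ with
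Howe's obstruction theory~\cite{JAG}, which is built on Grothendieck groups of
finite group schemes, Dieudonn\'e modules, and reduced norms in algebras with
involution. The supersingular case is the subject of~\cite{HMNR}, where the same
theory is applied to the list of supersingular Weil polynomials in~\cite{MN}.

We use none of these results. Our tools are Mumford's basic theorems on
polarizations, the theorems of Honda and Tate, and classical number theory. In
place of the obstruction theory we have the following statement, whose proof
takes half a page.

For a polarization $\lambda$, let $d(\lambda)$ be the integer
$\sqrt{\deg\lambda}$. Put
$$S=\{\text{primes }\ell\neq p \ :\ f\text{ has no root in }\BF_\ell\},$$
and call a polarization $\lambda$ of a surface in $\calA$ \emph{admissible} if
$d(\lambda)$ has even valuation at every prime in~$S$.

\begin{theorem}
\label{T:Parity}
Let $A$ be any surface in $\calA$. Then $\calA$ is principally polarizable if
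and only if $A$ has an admissible polarization.
\end{theorem}

If there is no admissible polarization, Gauss's genus theory places Frobenius
in a biquadratic field. There it factors as a product of two imaginary
quadratic integers, and these turn out to be a root of unity and the Frobenius
of an elliptic curve. Conditions (a), (b), and~(c) follow quickly. Conversely,
under these conditions we find a surface on which $d(\lambda)$ is never a
$3$-adic square, although it would be one for an admissible~$\lambda$.

Several of the ideas below come from earlier work. The easy half of
Theorem~\ref{T:Parity} is a form of the parity argument of Howe~\cite{Texel},
whose construction was inspired by Silverberg and Zarhin (see~\cite{SZ}). The
other half adapts Mumford's argument over algebraically closed
fields~\cite[\S23]{Mumford}; Wilson~\cite{Wilson} also lowers degrees one prime
at a time, for surfaces with real multiplication. The role of the narrow class
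group of the real subfield was discovered by Howe~\cite{TAMS,JAG}, and
Lemma~\ref{L:Genus} is our substitute for~\cite[Thm.~1.1]{JAG} and for the
reductions to Galois quartic fields in~\cite{TAMS,MN}. As in~\cite{HMNR}, we use
two explicit surfaces: a quadratic Weil restriction, and the trace-zero surface
with the degree-$9$ polarization of~\cite{Texel}. Our contribution is the
numerical criterion of Theorem~\ref{T:Parity}, with its direct proof, and the
uniform route from it to Theorem~\ref{T:Main}.

Section~\ref{S:Parity} contains the proof of Theorem~\ref{T:Parity}. We deduce
the `only if' half of Theorem~\ref{T:Main} in Section~\ref{S:Necessary} and the
`if' half in Section~\ref{S:Sufficient}.

\begin{notation}
Morphisms, subgroup schemes, and polarizations are defined over $\fq$ unless we
say otherwise. We write $\pi$ for a complex root of $f$, so that $\pi\pib=q$,
and we set $K=\BQ(\pi)$ and $K^+=\BQ(\pi+\pib)$. The number $\pi+\pib$ is a root
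of
$$h=y^2+ay+b-2q,$$
so $K^+$ is either $\BQ$ or a real quadratic field. When $\calA$ is simple we
identify $\pi$ with the Frobenius endomorphism. The ring of integers of a number
field $L$ is $\calO_L$, the norm from a quadratic field to $\BQ$ is $N$, and
$\omega$ is a primitive cube root of unity.
\end{notation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lowering the degree of a polarization}
\label{S:Parity}

This section is devoted to Theorem~\ref{T:Parity}. We first state the facts
from Mumford's book that the paper relies on. Let $\lambda$ be a polarization
of an abelian surface~$A$.

\begin{itemize}
\item[(P1)] The group scheme $\ker\lambda$ carries an alternating commutator
pairing with values in $\BG_m$. Every subgroup scheme of prime order, reduced or
not, is isotropic. If $G\subseteq\ker\lambda$ is isotropic, then $\lambda$ is
the pullback of a polarization $\lambda'$ of $A/G$, and
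$d(\lambda')=d(\lambda)/\#G$. (See \cite[\S23, Lem.~1, and Thm.~2 with its
corollary]{Mumford}. The polarization $\lambda'$ is unique, and is therefore
defined over~$\fq$.)

\item[(P2)] For a prime $\ell\neq p$, the Weil pairing and $\lambda$ give an
alternating form $\langle\ ,\ \rangle$ on the Tate module $T_\ell A$. Its
elementary divisors are those of the $\ell$-part of $\ker\lambda$, which thus
has the shape $(\BZ/\ell^r)^2\times(\BZ/\ell^s)^2$. Its reduction modulo $\ell$
is a form on $A[\ell]$ with radical $A[\ell]\cap\ker\lambda$, and this reduction
is the restriction to $A[\ell]$ of the commutator pairing of~$\ell\lambda$. If
$A[\ell]\subseteq\ker\lambda$, then $\lambda/\ell$ is a polarization
\cite[\S\S20,~23]{Mumford}.

\item[(P3)] The polarizations of $A$ are the homomorphisms of the form
$\lambda\beta$, where $\beta\in\End(A)\otimes\BQ$ is totally positive and fixed
by the Rosati involution. This involution is the adjoint for
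$\langle\ ,\ \rangle$. If $A$ is simple, it acts on $K$ as complex conjugation;
if moreover $K^+$ is quadratic and $\beta\in K^+$, then $\deg\beta=N(\beta)^2$,
so that $d(\lambda\beta)=N(\beta)\,d(\lambda)$ \cite[\S\S19--21]{Mumford}.
\end{itemize}

\begin{proof}[Proof of Theorem~{\rm\ref{T:Parity}}]
Let $\varphi$ be an isogeny between surfaces in $\calA$. For $\ell\in S$ the
irreducible factors of $f$ modulo $\ell$ have degree $2$ or~$4$, so each
composition factor of the $\ell$-part of $\ker\varphi$, as a Frobenius module,
has order $\ell^2$ or~$\ell^4$. Hence $\deg\varphi$ has even valuation
at~$\ell$. The formulas
$$d(\varphi^*\lambda)=\deg\varphi\cdot d(\lambda)
\quad\text{and}\quad d(n\lambda)=n^2d(\lambda)$$
now show that $\varphi^*\lambda$ and $n\lambda$ are admissible exactly when
$\lambda$ is. In particular, a principal polarization anywhere in $\calA$ pulls
back to an admissible polarization of~$A$.

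For the converse, choose a surface $B\in\calA$ and an admissible polarization
$\lambda$ of $B$ for which $d(\lambda)$ is as small as possible. By (P1),
$\ker\lambda$ has no nontrivial isotropic subgroup scheme. Suppose that a prime
$\ell$ divides $d(\lambda)$.

If $\ell=p$, take a simple subgroup scheme $G\subseteq\ker\lambda$ of $p$-power
order. Either $G\cong\alpha_p$, which has prime order, or one of $G$ and its
Cartier dual is \'etale and the other is connected, in which case every pairing
$G\times G\to\BG_m$ is trivial. Either way $G$ is isotropic, a contradiction.

So $\ell\ne p$. By minimality $\lambda/\ell$ is not a polarization, so the
$\ell$-part of $\ker\lambda$ is $(\BZ/\ell^s)^2$, where $s$ is the valuation of
$d(\lambda)$ at~$\ell$. Let $W$ be the plane $B[\ell]\cap\ker\lambda$. If
$s\geq2$ then $W$ is isotropic, because its elements are multiples of
$\ell^{s-1}$ in $(\BZ/\ell^s)^2$. Thus $s=1$, and admissibility gives
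$\ell\notin S$. This means that Frobenius has an eigenvalue in~$\BF_\ell$, so it
stabilizes a line $C\subset B[\ell]$. This line is not in $W$, since it would
then be isotropic. So $W+C$ has order $\ell^3$. It is isotropic for
$\ell\lambda$ by (P2), being the sum of the radical and a line. Hence
$\ell\lambda$ descends to an admissible polarization $\lambda'$ of $B/(W+C)$
with
$$d(\lambda')=\ell^2d(\lambda)/\ell^3<d(\lambda).$$
This contradiction shows that $d(\lambda)=1$.
\end{proof}

\begin{remark}
The argument is specific to surfaces. In dimension $g$, a root-free Weil
polynomial can have factors of odd degree, and multiplying $\lambda$ by $\ell$
multiplies $d(\lambda)$ by~$\ell^g$. The theory of~\cite{JAG} applies in every
dimension, and we do not replace it in that generality.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Isogeny classes without a principal polarization}
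\label{S:Necessary}

Here we prove the `only if' half of Theorem~\ref{T:Main}. We need the following
standard facts about abelian varieties over finite fields.

\begin{itemize}
\item[(F1)] The rank of the N\'eron--Severi group over $\fq$ of a surface in
$\calA$ is the number of pairs $i<j$ with $\pi_i\pi_j=q$, where
$\pi_1,\dots,\pi_4$ are the roots of~$f$ \cite[Thm.~4]{TateEnd}.

\item[(F2)] If $f$ is irreducible, then $\End(A)\otimes\BQ=K$ for $A\in\calA$,
and $[K_v:\BQ_p]\,v(\pi)/v(q)$ is an integer for each place $v$ of $K$ over~$p$
\cite[Thm.~1]{TateHonda}. In particular, if $p$ also splits completely in $K$,
then $\pi$ and $\pib$ are coprime.

\item[(F3)] Let $\gamma$ be a nonreal root of $x^2-tx+q$, where $t\in\BZ$. There
is an elliptic curve over $\fq$ with trace $t$ if and only if $p\nmid t$ or $p$
does not split in $\BQ(\gamma)$ \cite[Thm.~1]{TateHonda}. Note that $p\nmid t$
exactly when $\gamma$ and $\gammab$ are coprime.

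\item[(F4)] If $E$ is an elliptic curve over $\BF_{q^n}$ with Weil polynomial
$g(x)$, then the Weil restriction $\res(\BF_{q^n}/\fq,E)$ has Weil polynomial
$g(x^n)$. Geometrically it is the product of the conjugates of $E$, and the
product principal polarization is defined over~$\fq$ \cite[\S1]{Milne}.
\end{itemize}

Our first lemma describes the classes that satisfy condition~(a). It will be
used in both halves of the proof.

\begin{lemma}
\label{L:TraceZero}
Suppose that $b=a^2-q$.
\begin{itemize}
\item[{\rm(i)}] We have $3\in S$ if and only if $b\equiv2\bmod3$.
\item[{\rm(ii)}] A prime $\ell\ne p$ with $\ell\equiv2\bmod3$ lies in $S$ if and
only if $\ell\nmid b$.
\item[{\rm(iii)}] If there is an elliptic curve $E$ over $\fq$ with trace $a$,
then some surface in $\calA$ has a polarization $\lambda$ with $d(\lambda)=3$.
\end{itemize}
\end{lemma}

\begin{proof}
The hypothesis amounts to the factorization
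\begin{equation}
\label{E:Factor}
f=(x^2-a\omega x+q\omega^2)(x^2-a\omega^2x+q\omega).
\end{equation}
Modulo $3$ this is the square of $x^2-ax+q$, whose discriminant is congruent
to~$b$. So $f$ has no root in $\BF_3$ exactly when $b\equiv2\bmod3$, and in that
case $3\nmid q$. This proves~(i).

For (ii), the only linear relation among $1,\omega,\omega^2$ over $\BF_\ell$, up
to scaling, is that their sum is~$0$. So $x\in\BF_\ell$ is a root of $f$ exactly
when $x^2=-ax=q$. Since $q\neq0$ in $\BF_\ell$, this says that $x=-a$ and
$\ell\mid b$.

For (iii), let $A$ be the kernel of the trace map
$\res(\BF_{q^3}/\fq,E)\to E$, and let $\gamma,\gammab$ be the roots of
$x^2-ax+q$. By (F4) and~\eqref{E:Factor}, the Weil polynomial of $A$ is
$$\frac{(x^3-\gamma^3)(x^3-\gammab^3)}{(x-\gamma)(x-\gammab)}=f.$$
Geometrically, $A$ is $E^2$, embedded in $E^3$ by $(P,Q)\mapsto(P,Q,-P-Q)$. The
product polarization of $E^3$ restricts to the polarization with matrix
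$\left[\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right]$, which has
degree~$9$.
\end{proof}

Next we recall Gauss's genus theory~\cite[\S12]{Zagier}. Let $\chi$ be a
character of order $2$ of the narrow class group of a quadratic field of
discriminant~$D$. Then $D=D_1D_2$ for two coprime discriminants $D_1,D_2$ of
quadratic fields, with the following property: on an ideal of prime norm $\ell$,
the value of $\chi$ is the Kronecker symbol $(D_i/\ell)$, for each $i$ such that
$\ell\nmid D_i$.

\begin{lemma}
\label{L:Genus}
Suppose that $\calA$ is not principally polarizable. Then $K$ is the compositum
of two imaginary quadratic fields $L$ and $M$ with coprime discriminants, and
every prime outside $S$ splits in $L$ or in~$M$. In particular, $f$ is
irreducible.
\end{lemma}

\begin{proof}
A product of elliptic curves has a principal polarization, so $\calA$ is simple.
By Theorem~\ref{T:Parity}, no surface in $\calA$ has an admissible polarization.

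Suppose that $K^+=\BQ$. Then $f=(x-\pi)^2(x-\pib)^2$, so by (F1) the
N\'eron--Severi group of a surface in $\calA$ has rank at least~$4$. Its
intersection form is nondegenerate and indefinite by the Hodge index theorem.
By Meyer's theorem \cite[Ch.~IV, \S3.2]{Serre}, such a form represents every
nonzero rational number over~$\BQ$. So there is a divisor $\Theta$ with
$\Theta^2=2n^2$ for some integer $n>0$. One of $\pm\Theta$ is ample, and by
Riemann--Roch it gives a polarization with $d=n^2$, which is admissible. We
conclude that $K^+$ is quadratic.

Write $\calO_{K^+}=\BZ[\theta]$. Every maximal order of the endomorphism algebra
is the endomorphism ring of a member of $\calA$ \cite[Thm.~3.13]{Waterhouse}, so
we can choose $A\in\calA$ on which $\theta$ acts. Let $\lambda$ be a
polarization of $A$ of least degree, and let $\ell\neq p$ be a prime factor of
$d(\lambda)$. By (P2), the radical $W$ of $\langle\ ,\ \rangle$ on $A[\ell]$ has
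dimension~$2$. Since $\theta$ is self-adjoint, it preserves $W$, and on
$T_\ell A$ we have
$\langle x,\theta x\rangle=\langle\theta x,x\rangle=-\langle x,\theta x\rangle$,
so that $\langle x,\theta x\rangle=0$. Every nonzero vector of the symplectic
plane $A[\ell]/W$ is therefore an eigenvector of~$\theta$. So the minimal
polynomial of $\theta$ has a root modulo $\ell$, and $\calO_{K^+}$ has an ideal
of norm~$\ell$. It follows that the prime-to-$p$ part of $d(\lambda)$ is the
norm of an ideal $\fraka$ of $\calO_{K^+}$.

In the narrow class group of $K^+$, let $H$ be the subgroup generated by the
squares and by the prime ideals that lie over primes outside~$S$. If the class
of $\fraka$ were in $H$, there would be a totally positive $\beta\in K^+$ such
that the norm of $\beta\fraka$ has even valuation at every prime in~$S$.
Multiplying by a positive integer, we could take $\beta\in\calO_{K^+}$, and then
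$\lambda\beta$ would be admissible by (P3). So $H$ is a proper subgroup, and
some character $\chi$ of order $2$ is trivial on~$H$.

Let $D=D_1D_2$ be the factorization of the discriminant of $K^+$ attached to
$\chi$, and put $L=\BQ(\sqrt{D_1})$ and $M=\BQ(\sqrt{D_2})$. Let $\ell$ be a
prime outside~$S$. If $\ell$ is inert in $K^+$, then
$(D_1/\ell)(D_2/\ell)=-1$. If it is not, then $\chi$ is trivial on an ideal of
norm $\ell$, and so
\begin{equation}
\label{E:Split}
(D_i/\ell)=1\quad\text{for each $i$ with $\ell\nmid D_i$.}
\end{equation}
In both cases $\ell$ splits in $L$ or in~$M$.

Finally, suppose that a prime $\ell\nmid D$ is the norm of an ideal of
$\calO_K$. Then $f$ has a root modulo $\ell$, so $\ell\notin S$; and $\ell$ is
not inert in~$K^+$. By~\eqref{E:Split}, $\ell$ splits in both $L$ and~$M$. Thus
all but finitely many degree-$1$ primes of $K$ split completely in $KLM$, and
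Chebotarev's theorem gives $KLM=K$. Since $[K:\BQ]\le4$, we have $K=LM$. Then
$\pi\neq\pm\sqrt q$, so $K$ is not real, and as $D_1D_2>0$ both $D_i$ are
negative.
\end{proof}

\begin{lemma}
\label{L:Factor}
In the situation of Lemma~{\rm\ref{L:Genus}}, and after exchanging $L$ and $M$
if necessary, we have $\pi=\gamma\mu$, where $\mu\in M$ is a root of unity of
order $3$ or~$4$, and where $\gamma$ generates $L$ and is a Frobenius eigenvalue
of an elliptic curve over~$\fq$.
\end{lemma}

\begin{proof}
Write $\pi=x_0+x_1\sqrt{D_1}+x_2\sqrt{D_2}+x_3\sqrt{D_1}\sqrt{D_2}$ with
$x_i\in\BQ$. The coefficient of $\sqrt{D_1}\sqrt{D_2}$ in $\pi\pib=q$ is
$2(x_0x_3-x_1x_2)$. This must vanish, so $\pi$ is a tensor of rank $1$ in
$K=L\otimes M$. Because $D_1$ and $D_2$ are coprime we have
$\calO_K=\calO_L\otimes\calO_M$, and an integer matrix of rank $1$ is the
product of an integer column and an integer row. Hence
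$$\pi=\gamma\mu,\qquad\gamma\in\calO_L,\quad\mu\in\calO_M,\quad
N(\gamma)N(\mu)=q.$$
Neither factor is rational, since $\pi$ generates~$K$.

Suppose first that $\pi$ and $\pib$ are coprime. Then so are $\gamma$ and
$\mub$, which means that $(\calO_L/\gamma)\otimes(\calO_M/\mub)=0$. Both factors
are finite $p$-groups, so one of them is trivial; say $\mu$ is a unit. Then
$\gamma$ has norm $q$ and is coprime to $\gammab$, so it comes from an elliptic
curve by~(F3).

Suppose instead that $0<v(\pi)<v(q)$ for some place $v$ over~$p$. By (F2), $p$
does not split in both $L$ and $M$. But $p\notin S$, so it splits in one of
them, say~$M$. Then $[K_v:\BQ_p]=2$, and (F2) gives $v(\pi)=v(q)/2=v(\pib)$.
Since $L$ has only one prime over $p$, we have $v(\gamma)=v(\gammab)$, and
therefore $v(\mu)=v(\mub)$. So $\mu$ has the same valuation at the two primes of
$M$ over $p$, which makes it a unit times a power of~$p$. Move this power of $p$
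into~$\gamma$. Now $\gamma$ has norm $q$, and it comes from an elliptic curve by
(F3) because $p$ does not split in~$L$.

In both cases $\mu$ is a root of unity of order $3$, $4$, or~$6$. If the order
is~$6$, we change the signs of $\gamma$ and $\mu$; this does not affect the
condition in~(F3).
\end{proof}

We can now prove the `only if' half of Theorem~\ref{T:Main}. Suppose that
$\calA$ is not principally polarizable, write $\pi=\gamma\mu$ as in
Lemma~\ref{L:Factor}, and let $E$ be an elliptic curve with Frobenius
eigenvalue~$\gamma$.

If $\mu$ had order $4$, then $\pi^2=-\gamma^2$ would be a Frobenius eigenvalue
of the quadratic twist over $\BF_{q^2}$ of the base change of~$E$. By (F4), the
Weil restriction of this twist would be a principally polarized surface
in~$\calA$. So $\mu$ has order~$3$, and the roots of $f$ are $\omega\gamma$,
$\omega\gammab$, $\omega^2\gamma$, and $\omega^2\gammab$. Expanding the product
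gives $a=\gamma+\gammab$ and $b=a^2-q$. This is~(a).

The polarization of Lemma~\ref{L:TraceZero}(iii) cannot be admissible, so
$3\in S$, and hence $b\equiv2\bmod3$. Suppose that a prime
$\ell\equiv2\bmod3$ divides~$b$. Then $\ell\notin S$, by
Lemma~\ref{L:TraceZero}(ii) or because $\ell=p$. Since $\ell$ is inert in
$M=\BQ(\omega)$, Lemma~\ref{L:Genus} shows that it splits in $L=\BQ(\gamma)$.
But if $\ell\nmid a$, then $x^2-ax+q\equiv x^2-ax+a^2$ is irreducible modulo
$\ell$, so $\ell$ is inert in~$L$. And if $\ell\mid a$, then $\ell=p$, which
does not split in $L$ by (F3). This contradiction, together with $3\nmid b$,
proves~(c). Finally, (c) gives $|b|\equiv1\bmod3$, while $b\equiv2\bmod3$, and
(b) follows.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A $3$-adic obstruction}
\label{S:Sufficient}

It remains to prove the `if' half of Theorem~\ref{T:Main}, so in this section we
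assume (a), (b), and~(c). Then $b\equiv2\bmod3$, and the integer
$$m=4q-a^2=3q-b$$
is positive and congruent to $1$ modulo~$3$. The discriminant of $h$ is $3m$, so
$K^+$ is the quadratic field $\BQ(\sqrt{3m})$. Let $\gamma$ be a root of
$x^2-ax+q$; it is not real, because $m>0$. By~\eqref{E:Factor}, both
$\omega\gamma$ and $\omega^2\gamma$ are roots of~$f$. They are not both real,
and we take $\pi$ to be one that is not. Then $K\neq K^+$, so $f$ is
irreducible.

We claim that there is an elliptic curve over $\fq$ with trace~$a$. Otherwise,
(F3) shows that $p$ divides $a$ and splits in $\BQ(\gamma)$. Then $p$ divides
$b$, so by (c) it splits in $\BQ(\omega)$ as well, and hence splits completely
in~$K$. By (F2), $\pi$ and $\pib$ are coprime. So $\gamma$ and $\gammab$ are
coprime, which contradicts $p\mid a$.

Lemma~\ref{L:TraceZero}(iii) now gives a surface $A\in\calA$ and a polarization
$\lambda$ of $A$ with $d(\lambda)=3$. By (F2) and (P3), every polarization of
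$A$ has the form $\lambda\beta$ for a totally positive $\beta\in K^+$. Writing
$\beta=u+(w/3)\sqrt{3m}$ with $u,w\in\BQ$, we find that
$$d(\lambda\beta)=3N(\beta)=3u^2-mw^2.$$
This number is not a square in $\BQ_3$. Indeed, the two terms have different
$3$-adic valuations. If $3u^2$ has the smaller one, then $d(\lambda\beta)$ has
odd valuation. If $mw^2$ has the smaller one, then $d(\lambda\beta)$ is a power
of $9$ times a unit congruent to $-1$ modulo~$3$.

Now suppose that $\lambda\beta$ is admissible. By Lemma~\ref{L:TraceZero}, the
set $S$ contains $3$ and all primes $\ell\equiv2\bmod3$ other than $p$, so
$d(\lambda\beta)$ has even valuation at these primes. The same holds at $p$ if
$p\equiv2\bmod3$. For then $p\nmid b$, so $p\nmid a$, so $h\equiv y^2+ay+a^2$ is
irreducible modulo~$p$; thus $p$ is inert in $K^+$, and $N(\beta)$ has even
valuation at~$p$. It follows that the positive integer $d(\lambda\beta)$ is a
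square times a product of primes congruent to $1$ modulo~$3$. Such an integer is
a square in~$\BQ_3$, a contradiction.

So $A$ has no admissible polarization, and by Theorem~\ref{T:Parity} the class
$\calA$ is not principally polarizable. Theorem~\ref{T:Main} is proved.\qed

\end{document}
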